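\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\ep{\varepsilon}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title[A converse to the Lefschetz property]
{Quantum cluster coefficients: a converse to the Lefschetz property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

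\begin{abstract}
We determine which polynomials occur as Laurent coefficients of cluster variables in skew-symmetric quantum cluster algebras. Efimov conjectured, and Davison proved, that these coefficients have the Lefschetz property. We show that there is no other restriction. Up to one common factor, one can even prescribe all the coefficients along an affine subspace, provided that they have the same parity.

We also disprove Efimov's conjecture on full strong exceptional collections of matrix factorizations. The same example answers his question on the Behrend function of quiver Grassmannians in the negative.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Quantum cluster algebras are due to Berenstein and Zelevinsky \cite{BZ}. We consider the skew-symmetric ones. With respect to a quantum seed $(M,\tilde B)$ of rank $n,$ each cluster monomial has a finite expansion
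\begin{equation}\label{expansion}
\sum_{\gamma\in\Z^n}c_\gamma\,M(g+\tilde B\gamma),\qquad c_\gamma\in\Z[q^{\pm\frac12}],
\end{equation}
where $g$ is its extended $g$-vector. We ask which polynomials $c_\gamma$ can occur.

Put $[N]=(q^{N/2}-q^{-N/2})/(q^{1/2}-q^{-1/2}).$ A {\it Lefschetz polynomial} is a finite sum $[n_1]+\dots+[n_L],$ where the $n_i$ are positive integers of the same parity.

Efimov \cite[Theorem 5.3]{E}, following the approach of Nagao \cite{N}, expressed the $c_\gamma$ through the vanishing cycles of a function $f$ on a smooth moduli space $X=\cM^{sfr}$ of stable framed representations. He deduced that they are Lefschetz polynomials if the initial or the mutated seed is acyclic, and conjectured this in general. The case of an acyclic initial seed was first treated by Qin \cite{Q}. Further cases of positivity were obtained in \cite{KQ} and \cite{DMSS}. Davison \cite{D} then proved the Lefschetz conjecture for all quivers, and Davison and Mandel \cite{DM} extended positivity to quantum theta functions.

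In the two acyclic cases, the coefficients are normalized Poincar\'e polynomials of rather special smooth projective varieties. One might therefore expect inequalities beyond the Lefschetz property. Our main result says that in general there are none.

\begin{theo}\label{main}
A non-zero element of $\Z[q^{\pm\frac12}]$ is a Laurent coefficient of a cluster variable in some skew-symmetric quantum cluster algebra if and only if it is a Lefschetz polynomial.
\end{theo}

The ``only if'' part is Davison's theorem. We prove the ``if'' part by an explicit construction. The statement is an analogue of Polo's theorem \cite{P} on Kazhdan--Lusztig polynomials. Combined with Efimov's formula, it gives the following.

\begin{cor}
Let $T$ be the class of $\mathbb{Q}(-1).$ Up to a power of $T,$ every non-zero symmetric unimodal polynomial in $\Z_{\geq0}[T]$ is the class of one of the critical cohomologies $H^{\bullet,crit}_c(\cM^{sp,sfr},f)$ in \cite[Theorem 5.3]{E}.
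\end{cor}

Next we look for relations between different coefficients of one cluster variable. Call an injective affine map $\Z^d\to\Z^n$ {\it primitive} if its image is the set of all lattice points of an affine subspace. Call a Laurent polynomial {\it symmetric} if it is invariant under $q^{\frac12}\mapsto q^{-\frac12}.$

\begin{theo}\label{joint}
Let $(P_p)_{p\in\Z^d}$ be a finitely supported family of symmetric elements of $\Z_{\geq0}[q^{\pm1}]$ (resp.\ of $q^{\frac12}\Z_{\geq0}[q^{\pm1}]$). For every sufficiently large odd (resp.\ even) $N,$ there are a skew-symmetric quantum seed, a cluster variable with expansion \eqref{expansion}, and a primitive affine map $\iota:\Z^d\to\Z^n,$ such that
$$c_{\iota(p)}=[N]\,P_p\qquad\text{for all }p\in\Z^d.$$
\end{theo}

In particular, every finite subset of $\Z^d$ is the intersection of the support of an $F$-polynomial with an affine subspace. Fei \cite{F} showed that for acyclic quivers this support contains all lattice points of its convex hull, and conjectured the same in general. Remark \ref{hole} gives a small example where this fails.

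Efimov also proposed two refinements of his theorem. First, \cite[Conjecture 7.2]{E} asserts that, for a generic potential, the Karoubian completion $D_{sg}(f^{-1}(0))^\kappa$ of the category of singularities has a full strong exceptional collection. This category is $2$-periodic, and we give ``strong'' its usual meaning: $\Hom^1(E_i,E_j)=0$ for all $i,j.$ Second, he asked whether the Behrend function of a quiver Grassmannian is identically $1$ when the module has $E$-invariant zero \cite[Section 6]{E}. On a smooth variety this function is $(-1)^{\dim},$ so the question has to be read up to a sign on each connected component.

\begin{theo}\label{counter}
There is a cluster variable of mutation type $X_6$ for which one of the moduli spaces $(X,f)$ of \cite[Theorem 5.3]{E} has the following properties, for a generic polynomial potential.

1) The corresponding quiver Grassmannian is a projective line with two embedded points. Its Behrend function equals $1$ at these points and $-1$ elsewhere.

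2) The category $D_{sg}(f^{-1}(0))^\kappa$ has no full strong exceptional collection.
\end{theo}

We do not decide whether the factor $[N]$ can be removed from Theorem \ref{joint}, nor whether \cite[Conjecture 7.2]{E} holds without the word ``strong''. We also prove nothing about positivity in the skew-symmetrizable case, for which see \cite{T} in rank three.

Section \ref{s:QCA} fixes notation and describes how coefficients change under mutation. In Section \ref{s:switches} we construct cluster monomials which encode sets of $0$-$1$ vectors. In Section \ref{s:equations} we impose linear equations on these vectors by further mutations, and prove Theorems \ref{main} and \ref{joint}. Sections \ref{s:moduli} and \ref{s:exc} prove the two parts of Theorem \ref{counter}, and are independent of the preceding ones.

\section{Quantum cluster algebras}\label{s:QCA}

\subsection{Quantum seeds}

A skew-symmetric quantum seed consists of a toric frame $M$ on $\Z^m,$ with
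$$M(a)M(a')=q^{\frac12\Lambda(a,a')}M(a+a'),$$
and an integer $m\times n$ matrix $\tilde B=(b_{ij})$ such that $\tilde B^t\Lambda=(I_n\ \,0).$ The columns $b_1,\dots,b_n$ of $\tilde B$ are linearly independent. We encode the upper square block $B$ by the quiver with $[b_{ij}]_+$ arrows $i\to j,$ where $[x]_+=\max(x,0).$ Every quiver without loops and $2$-cycles comes from a seed with {\it principal coefficients}:
$$\tilde B=\begin{pmatrix}B\\ I_n\end{pmatrix},\qquad \Lambda=\begin{pmatrix}0&-I_n\\ I_n&-B\end{pmatrix}.$$
Mutation at $k$ replaces $M(e_k)$ by $M(-e_k+[b_k]_+)+M(-e_k+[-b_k]_+).$

We use the following known facts.

\smallskip
(A) Every cluster monomial is a finite linear combination of the $M(a)$ \cite[Corollary 5.2]{BZ}, and the coefficients are Lefschetz polynomials \cite[Theorem 2.4]{D}. In particular, a coefficient which specializes to $0$ or $1$ at $q^{\frac12}=1$ is equal to $0$ or $1,$ respectively.

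\smallskip
(B) Let $I$ be a set of mutable vertices. Perform mutations in $I,$ and take a monomial in the resulting variables indexed by $I.$ Its commutative specialization is
$$\sum_{\gamma\in\Z^I}F_\gamma\, x^{\tilde g+\tilde B\gamma}.$$
The $F$-polynomial $F=\sum F_\gamma y^\gamma$ and the $g$-vector $(\tilde g_i)_{i\in I}$ can be computed in the full subquiver on $I.$ For $v\notin I$ one has $\tilde g_v=-\min_{\gamma\in\supp F}(\tilde B\gamma)_v.$ This is the separation formula \cite[Corollary 6.3]{FZ}, combined with positivity.

\smallskip
(C) Whether the cluster variables defined by given mutation sequences lie in a common cluster does not depend on the frozen rows of $\tilde B$ \cite[Theorem 4.8]{CKLP}. We need this only for commutative cluster algebras.

\subsection{Mutation at non-adjacent vertices}

For $N\geq0$ put
$$\qb Nl=\frac{[N][N-1]\cdots[N-l+1]}{[l][l-1]\cdots[1]}\qquad\text{if }0\leq l\leq N,$$
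and $\qb Nl=0$ for all other integers $l.$

Let $K$ be a set of pairwise non-adjacent mutable vertices, and let $(M',\tilde B')$ be obtained by mutating once at each of them. Define an automorphism $\varphi$ of $\Z^m$ by
$$\varphi(e_k)=-e_k+[-b_k]_+\quad(k\in K),\qquad \varphi(e_i)=e_i\quad(i\notin K).$$
It fixes $b_k$ for $k\in K.$ The rule of matrix mutation reads
\begin{equation}\label{columns}
b'_k=-b_k\quad(k\in K),\qquad b_j'=\varphi\Big(b_j+\sum_{k\in K}[b_{kj}]_+b_k\Big)\quad(j\notin K).
\end{equation}
So $\varphi$ maps the column lattice of $\tilde B$ onto that of $\tilde B'.$ If $a_k\geq0$ for all $k\in K,$ then the exchange relations and the quantum binomial theorem give (see \cite[Section 4]{BZ})
\begin{equation}\label{binomial}
M(a)=\sum_{l\in\Z^K}\ \prod_{k\in K}\qb{a_k}{l_k}\cdot M'\Big(\varphi\big(a+\sum_{k\in K}l_kb_k\big)\Big).
\end{equation}

\begin{lemma}\label{mutation}
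Let $U=\sum c(a)M(a)=\sum c'(a)M'(a),$ both sums being finite. If $a\in\Z^m$ satisfies $a_k\geq0$ for all $k\in K,$ then
$$c'(\varphi(a))=\sum_{l\in\Z^K}c\Big(a-\sum_{k\in K}l_kb_k\Big)\prod_{k\in K}\qb{a_k}{l_k}.$$
\end{lemma}

\begin{proof}
Grade both quantum tori by $\Z^m/\sum_{k\in K}\Z b_k,$ giving $M(z)$ and $M'(\varphi(z))$ the degree of $z.$ Let $U_a$ and $U_a'$ be the components of $U$ of the degree of $a,$ in the first and in the second torus.

Take $z=R\sum_{k\in K}e_k$ with $R$ large. Then \eqref{binomial} applies to $M(z)$ and to every term of $M(z)U,$ and it preserves degrees. Hence $M(z)U_a=M(z)U_a',$ so $U_a=U_a'.$ Since $b_{kk'}=0$ for $k,k'\in K,$ all exponents in $U_a$ have the same $K$-coordinates as $a.$ It remains to apply \eqref{binomial} to the terms of $U_a.$
\end{proof}

\section{Systems of switches}\label{s:switches}

\begin{defi}\label{def:switches}
A system of switches consists of a quiver with vertex set $I,$ a cluster monomial with $F$-polynomial $F$ and $g$-vector $g,$ a set $K\subset I$ of pairwise non-adjacent vertices, and a vector $\bar\gamma\in\Z^I,$ subject to two conditions.

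1) $F_{\bar\gamma-\ep}\in\{0,1\}$ for all $\ep\in\Z^K.$

2) For each $k\in K$ there are affine functions $\ell_k^+,\ell_k^-:\Z^I\to\Z,$ non-negative on $\supp F,$ such that
$$\ell_k^+(\bar\gamma-\ep)=\ep_k,\qquad \ell_k^-(\bar\gamma-\ep)=1-\ep_k\qquad\text{for all }\ep\in\Z^K.$$

The elements of $K$ are called switches. A state is a vector $\ep\in\Z^K$ with $F_{\bar\gamma-\ep}=1.$ The level of a switch $k$ is $m_k=g_k+\sum_{i\in I}b_{ki}\bar\gamma_i.$
\end{defi}

By 2), all states lie in $\{0,1\}^K.$ Two systems can be combined by taking the disjoint union of the quivers and the product of the monomials. The states are then pairs of states, and the levels do not change.

The simplest example has one vertex, with $F=1+y,$ $g=-1,$ $\bar\gamma=1,$ $\ell^+=1-\gamma$ and $\ell^-=\gamma.$ We call it an {\it elementary switch.} Its states are $0$ and $1,$ and its level is $-1.$

The equations of the next section can only raise levels. To produce small quantum integers we therefore need a system which selects one of $L$ alternatives, with levels that do not grow with $L.$

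\begin{prop}\label{selector}
For every $L\geq1$ there is a system of $L$ switches, all of level $1,$ whose states are the $L$ unit vectors.
\end{prop}

\begin{proof}
Take the quiver with vertices $\alpha,\beta,1,\dots,L,$ with arrows $\alpha\to k\to\beta$ for $1\leq k\leq L,$ and with $b_{\beta\alpha}=L-2.$ Let $u_k$ be the last variable obtained by mutating at all $j\in\{1,\dots,L\}\setminus\{k\},$ then at $\alpha,$ and then at $\beta.$

We first show that $u_1,\dots,u_L$ lie in one cluster. By (C), we may work without frozen variables. Mutation at all of $1,\dots,L$ gives the quiver
\begin{equation}\label{squid}
\alpha\rightrightarrows\beta,\qquad \beta\to j\to\alpha\quad(1\leq j\leq L).
\end{equation}
For a seed $(x_\alpha,x_\beta,x_1,\dots,x_L)$ with this quiver, put
$$\zeta=\frac{(x_\alpha+x_\beta)^2+x_1\cdots x_L}{x_\alpha x_\beta}.$$
Let $\tau_k$ be the sequence of mutations at $k,\alpha,\beta,$ in this order. With $\pi=\prod_{j\ne k}x_j,$ its exchange relations are
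$$x_kx_k'=x_\alpha+x_\beta,\qquad x_\alpha x_\alpha'=x_\beta x_k'+\pi,\qquad x_\beta x_\beta'=x_k'+x_\alpha'.$$
They give $x_\beta'=\zeta/x_k.$ The new quiver is again \eqref{squid}, with $(x_k',x_\alpha',x_\beta')$ in the places of $(x_\alpha,x_\beta,x_k).$ The new value of $\zeta$ is
$$\frac{(x_k'+x_\alpha')^2+\pi x_\beta'}{x_k'x_\alpha'}
=x_\beta'\,\frac{x_\beta(x_k'+x_\alpha')+\pi}{x_k'x_\alpha'}
=x_\beta'\,\frac{x_\alpha+x_\beta}{x_k'}=\zeta.$$
Thus $u_k=\zeta/x_k,$ and applying $\tau_1,\dots,\tau_L$ in turn, with this relabelling, leads to a cluster containing all the $u_k.$

Return to the original quiver and apply the recursion for $F$-polynomials \cite[Proposition 5.1]{FZ}. The mutations at $j\ne k$ give $1+y_j.$ The mutation at $\alpha$ gives $1+y_\alpha\prod_{j\ne k}(1+y_j).$ The $c$-vector at $\beta$ is then $e_\alpha+e_\beta+\sum_{j\ne k}e_j.$ So $u_k$ has $g$-vector $e_k-e_\alpha$ and $F$-polynomial
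$$F^{(k)}=1+y_\alpha\prod_{j\ne k}(1+y_j)+y_\alpha y_\beta\prod_{j\ne k}y_j.$$

Take the monomial $u_1\cdots u_L,$ with $K=\{1,\dots,L\}$ and $\bar\gamma=(1,\dots,1).$ The part of $F=\prod F^{(k)}$ of degree one in each of $y_\alpha,$ $y_\beta$ is
$$y_\alpha y_\beta\sum_{k=1}^L\prod_{j\ne k}y_j.$$
This gives condition 1) and identifies the states. The form $\gamma_\alpha-\gamma_k$ is non-negative on every $\supp F^{(j)}.$ The form $\gamma_k-\gamma_\beta$ is non-negative on $\supp F^{(j)}$ for $j\ne k,$ and is at least $-1$ on $\supp F^{(k)}.$ So condition 2) holds with
$$\ell_k^+=\gamma_\alpha-\gamma_k,\qquad \ell_k^-=1+\gamma_k-\gamma_\beta.$$
Finally, $m_k=1+b_{k\alpha}+b_{k\beta}=1.$
\end{proof}

\begin{remark}
These quivers are familiar from weighted projective lines of type $(2,\dots,2),$ whose tubes of rank two suggest the variables $u_k.$ The function $\zeta-2$ is a version of the invariant of the Kronecker cluster algebra used in \cite{SZ}.
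\end{remark}

\section{Cluster coefficients via linear equations}\label{s:equations}

\subsection{A sum over states}

Fix a system of switches, a finite set $V=V^+\sqcup V^-,$ and integers $s_{vk}\geq0$ for $v\in V,$ $k\in K.$ For $\ep\in\Z^K$ and $l\in\Z^V$ put
$$A_v(\ep)=\begin{cases}\sum_ks_{vk}\ep_k&\text{if }v\in V^+,\\ \sum_ks_{vk}(1-\ep_k)&\text{if }v\in V^-,\end{cases}
\qquad N_k(l)=m_k+\sum_{v\in V}s_{vk}l_v.$$

\begin{prop}\label{state_sum}
There are a skew-symmetric quantum seed, a cluster variable with expansion \eqref{expansion}, and a primitive affine map $\iota:\Z^V\to\Z^n,$ such that
\begin{equation}\label{formula}
c_{\iota(l)}=\sum_{\text{states }\ep}\ \prod_{v\in V}\qb{A_v(\ep)}{l_v}\prod_{k:\,\ep_k=1}[N_k(l)]
\end{equation}
whenever $N_k(l)\geq0$ for all $k\in K.$
\end{prop}

\begin{proof}
{\it Step 1: the cluster variable.} For $v\in V^\pm$ put $\ell_v=\sum_ks_{vk}\ell_k^\pm.$ This function is non-negative on $\supp F,$ and $\ell_v(\bar\gamma-\ep)=A_v(\ep).$ Extend the given quiver to a quiver $Q^1$ on $I\sqcup V$: there are no arrows inside $V,$ and $b_{vi}=-b_{iv}$ is the coefficient of $\gamma_i$ in $\ell_v.$ In particular,
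\begin{equation}\label{signs}
b_{kv}=\pm s_{vk}\qquad\text{for }k\in K,\ v\in V^\pm.
\end{equation}

Let the given cluster monomial be defined by a sequence $\mu$ of mutations in $I$ and by exponents $(\lambda_i)_{i\in I}.$ For $v\in V$ put $\lambda_v=\min_{\supp F}\ell_v\geq0.$ Add to $\mu(Q^1)$ a vertex $0$ and $\lambda_i$ arrows $i\to0$ for each $i\in I\sqcup V,$ and then undo the mutations $\mu.$ The resulting quiver contains $Q^1$ as a full subquiver. Let $(M,\tilde B)$ be its seed with principal coefficients, and let $M_\mu$ be the frame obtained from $M$ by $\mu.$ One more mutation, at $0,$ gives a cluster variable
$$Y=M_\mu(\lambda+\nu)+M_\mu(\nu'),$$
where $\nu$ and $\nu'$ vanish on $I\sqcup V.$

As long as we mutate only in $I\sqcup V,$ the frozen vertex attached to $0$ is joined to no other vertex. Its variable has exponent $1$ in every term of $U:=M_\mu(\lambda+\nu),$ and exponent $0$ in $M_\mu(\nu').$ All exponents considered below have this coordinate equal to $1,$ so the corresponding coefficients of $U$ are coefficients of $Y.$ By (A) and (B),
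$$U=\sum_{\gamma\in\supp F}U_\gamma\,M(\tilde g+\tilde B\gamma),$$
where $U_\gamma=1$ if $F_\gamma=1,$ and
$$\tilde g_i=g_i\quad(i\in I),\qquad(\tilde g+\tilde B\gamma)_v=\ell_v(\gamma)\quad(v\in V,\ \gamma\in\Z^I).$$

{\it Step 2: mutation at $V.$} Let $(M',\tilde B')$ be the resulting seed, and $\varphi$ the corresponding map. Formula \eqref{binomial} applies to every term of $U,$ and gives
\begin{equation}\label{afterV}
U=\sum_{\gamma\in\supp F}\ \sum_{t\in\Z^V}U_\gamma\prod_{v\in V}\qb{\ell_v(\gamma)}{t_v}\,M'\big(\varphi(\tilde g+\tilde B(\gamma+t))\big).
\end{equation}
Distinct pairs $(\gamma,t)$ give distinct exponents.

By \eqref{signs}, there is no path $k\to v\to k'$ with $k,k'\in K$ and $v\in V.$ So the switches remain pairwise non-adjacent. By \eqref{columns},
$$b_k'=\varphi(\tilde B\delta_k),\qquad\text{where }\ \delta_k=e_k+\sum_{v\in V^-}s_{vk}e_v.$$
Put $S_v=\sum_ks_{vk},$ and
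$$\gamma(l)=\bar\gamma+\sum_{v\in V^+}l_ve_v+\sum_{v\in V^-}(S_v-l_v)e_v,\qquad a(l)=\varphi(\tilde g+\tilde B\gamma(l)).$$
For $v\in V^-$ the $v$-coordinate of $\tilde g+\tilde B\gamma(l)$ is $\ell_v(\bar\gamma)=S_v.$ Hence, for $k\in K,$
$$a(l)_k=m_k+\sum_{v\in V^+}s_{vk}l_v-\sum_{v\in V^-}s_{vk}(S_v-l_v)+\sum_{v\in V^-}s_{vk}S_v=N_k(l).$$

For $\ep\in\Z^K,$ the vector $\gamma(l)-\sum\ep_k\delta_k$ has $I$-component $\bar\gamma-\ep.$ Its $v$-coordinate is $l_v$ for $v\in V^+,$ and $A_v(\ep)-l_v$ for $v\in V^-.$ So the coefficient of $M'(a(l)-\sum\ep_kb_k')$ in \eqref{afterV} equals $\prod_v\qb{A_v(\ep)}{l_v}$ if $\ep$ is a state, and vanishes otherwise.

{\it Step 3: mutation at $K.$} Let $(M'',\tilde B'')$ be the resulting seed, and $\varphi'$ the corresponding map. By Lemma \ref{mutation}, the coefficient of $M''(\varphi'(a(l)))$ in $Y$ is the right-hand side of \eqref{formula}. Write $\varphi'(a(l))=g''+\tilde B''\iota(l),$ where $g''$ is the extended $g$-vector of $Y$ in this seed. The map $l\mapsto\gamma(l)$ is primitive, and $\varphi'\varphi$ identifies the column lattices. So $\iota$ is primitive.
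\end{proof}

\subsection{Two operations}

We use Proposition \ref{state_sum} through the following constructions.

\smallskip
{\it Imposing an equation.} Consider an equation $\sum_ks_k\ep_k=t,$ with $s_k\geq0$ and $t\in\Z.$ Put $S=\sum_ks_k.$ Take one vertex $v\in V^+$ with $l_v=t,$ and one vertex $v'\in V^-$ with $l_{v'}=S-t,$ where $s_{vk}=s_{v'k}=s_k.$ A state with $\sum s_k\ep_k=x$ gets the factor
$$\qb xt\qb{S-x}{S-t},$$
which is $1$ if $x=t$ and $0$ otherwise. Each $N_k$ increases by $s_kS,$ independently of $t.$

\smallskip
{\it Raising a switch $k.$} Add a new elementary switch $h,$ and impose the equation $\ep_k+\ep_h=1.$ Each old state extends to exactly one solution. We have $N_h=-1+2=1,$ so $h$ contributes the factor $1.$ Thus the only effect on \eqref{formula} is that $N_k$ increases by $2.$

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
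Necessity is part of (A). Conversely, let $P=[n_1]+\dots+[n_L]$ be a Lefschetz polynomial, and take the system of Proposition \ref{selector}.

If the $n_k$ are odd, raise the $k$-th switch $(n_k-1)/2$ times. Then $N_k=n_k,$ and \eqref{formula} equals $P.$

If the $n_k$ are even, first take a vertex $v\in V^+$ with $l_v=1$ and $s_{vk}=1$ for $1\leq k\leq L.$ Every state has $A_v=1,$ so this vertex contributes the factor $1,$ and it makes each $N_k$ equal to $2.$ Now raise the $k$-th switch $(n_k-2)/2$ times. Again \eqref{formula} equals $P.$
\end{proof}

\begin{proof}[Proof of Theorem \ref{joint}]
After a translation, the family is supported in $\Z_{\geq0}^d.$ List its monomials with multiplicities as pairs $(p^{(k)},d_k),$ $1\leq k\leq L,$ so that $P_p=\sum_{p^{(k)}=p}q^{d_k/2}.$ Since $P_p$ is symmetric and $[N](q^{j/2}+q^{-j/2})=[N+j]+[N-j],$ we have
$$[N]\,P_p=\sum_{k:\,p^{(k)}=p}[N+d_k].$$
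By the assumption on parity, all the numbers $N+d_k$ are odd.

Take elementary switches $*,1,\dots,L,$ and impose the equations
$$\sigma_0\ep_*+\sum_{k=1}^L\ep_k=1,\qquad \sigma_i\ep_*+\sum_{k=1}^Lp^{(k)}_i\ep_k=p_i\quad(1\leq i\leq d).$$
Here $\sigma_0\in\{2,3\}$ and $\sigma_i\in\{0,1\}$ are chosen so that the coefficients of each equation have an even sum. The solutions have $\ep_*=0,$ and they are exactly the unit vectors $e_k$ with $p^{(k)}=p.$ The numbers $N_*,N_1,\dots,N_L$ are odd and positive, and depend neither on $p$ nor on $N.$

For large $N$ we can therefore raise the switches $1,\dots,L$ until $N_k=N+d_k.$ Then \eqref{formula} equals $[N]P_p$ for every $p.$ The vector $l$ is an affine function of $p,$ and $p_1,\dots,p_d$ are among its coordinates. Hence $p\mapsto\iota(l)$ is primitive.
\end{proof}

\begin{remark}\label{hole}
One elementary switch with the equation $2\ep=1$ already leads to a hole in the support. Concretely, take the quiver $1\rightrightarrows2\rightrightarrows3$ with four arrows $3\to1,$ and mutate at $2,1,3,2.$ The last variable has $F$-polynomial
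$$(1+y_2)^3+2y_2^2y_3(1+y_2)+y_2^3y_3^2\big(1+2y_1(1+y_2)+y_1^2(1+y_2)^3\big).$$
It contains $1$ and $y_1^2y_2^6y_3^2,$ but not $y_1y_2^3y_3.$ We claim no priority for this elementary example.
\end{remark}

\section{A moduli space of stable framed representations}\label{s:moduli}

\subsection{The setting}

We recall what we need from \cite[Sections 3--5]{E}. A sequence of mutations from $Q$ to $Q_r$ determines a derived equivalence $\Phi(r).$ For mutable $j,$ the classes $\Phi(r)^{-1}(e_j)$ are the $c$-vectors of the sequence \cite{N}. One chooses a central charge $Z$ on $Q$ as in \cite[Theorem 4.17]{E}. The numbers $\im Z(e_j)$ may be any positive reals. Put
$$\vartheta(\gamma)=-\im Z(\Phi(r)^{-1}\gamma).$$

For vectors $\gamma$ and $\lambda,$ the smooth variety $X=\cM^{sfr}$ of \cite[Theorem 5.3]{E} parametrizes representations $E$ of $Q_r$ of dimension $\gamma,$ with a framing $u:P_\lambda\to E,$ such that

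(i) $\vartheta>0$ on all non-zero subrepresentations of $E$;

(ii) $\vartheta\leq0$ on all quotients of $\coker u.$

\noindent For modules over the complete Jacobi algebra, condition (i) describes one half of a torsion pair which does not depend on $Z.$

The function $f$ is the trace of a polynomial potential $W_r.$ If $W_r$ is generic, then all singular points of $f^{-1}(0)$ are nilpotent representations \cite[Proposition 3.1]{E}. In this case the components of the critical scheme of $f$ which lie in $f^{-1}(0)$ form a quiver Grassmannian \cite[Proposition 6.3]{E}. The module in question is obtained by mutations from a trivial decorated representation \cite[Corollary 4.11]{E}, so its $E$-invariant vanishes.

\subsection{The quiver and the stability condition}

In this section arrows are drawn in the direction in which they act on representations. Let $R$ be the quiver with six vertices $s,k,i_1,i_2,j_1,j_2$ and eleven arrows
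\begin{gather*}
a_l:s\to i_l,\qquad v_l:i_l\to k,\qquad w_l:k\to j_l,\qquad x_l:j_l\to i_l\qquad(l=1,2),\\
d_1:i_1\to j_2,\qquad d_2:i_2\to j_1,\qquad c:k\to s.
\end{gather*}
Its mutation at $k$ consists of the triangles $k\to i_1\rightrightarrows j_2\to k$ and $k\to i_2\rightrightarrows j_1\to k,$ and an arrow $s\to k.$ This is the exceptional quiver $X_6.$ Put $\lambda=e_s,$ and let $\gamma$ be equal to $1$ at the six vertices of $R$ and to $0$ at all frozen vertices.

\begin{lemma}\label{stability}
There is a sequence of mutations ending at a quiver with mutable part $R,$ for which conditions (i) and (ii) take the following form, for every choice of $Z$:

1) $(w_1,w_2,c)\ne(0,0,0)$;

2) the framing is non-zero, and each vertex other than $k$ can be reached from $s$ along non-zero arrows.
\end{lemma}

\begin{proof}
Every quiver in the mutation class of $X_6$ has a maximal green sequence \cite[Theorem 1.2]{M}. This class is closed under reversal of arrows, so conventions play no role here. Such a sequence ends at a quiver isomorphic to the initial one, through a bijection $j\mapsto j'$ for which the final $c$-vectors are $-e_{j'}$ \cite[Proposition 2.10]{BDP}. Take one ending at $R,$ and move its initial seed by one mutation at $k'.$ By the rule for changing the initial seed \cite[Proposition 1.4]{NZ}, the $c$-vectors become
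$$e_{k'}\ \text{ at }k,\qquad -e_{j'}-\eta_je_{k'}\ \text{ at }j\ne k.$$
Here $\eta$ is the indicator function either of the heads of the arrows leaving $k,$ or of the tails of the arrows entering $k.$ Therefore
$$\vartheta(e_k)<0,\qquad\vartheta(e_j)>0,\qquad\vartheta(e_j+\eta_je_k)>0\qquad(j\ne k).$$

We claim that $\eta_j=1$ for each arrow $k\to j.$ Otherwise $\vartheta(e_j+e_k)$ would equal $\im Z(e_{j'})-\im Z(e_{k'}),$ whose sign depends on $Z.$ The two-dimensional module on which this arrow is non-zero would then satisfy (i) for some choices of $Z$ and not for others. This is impossible.

Consequently, a non-zero representation of dimension at most $\gamma$ has $\vartheta>0,$ unless it contains the simple module $S_k.$ So (i) says that $E$ does not contain $S_k,$ which is 1). Condition (ii) says that $\coker u$ is $0$ or $S_k,$ which is 2).
\end{proof}

Fix this sequence, and add principal coefficients to its initial seed. Normalize the framing to be $1.$ Then $X$ is the quotient of an open subset of $\C^{11}$ by a free action of $(\C^*)^5,$ so $\dim X=6.$

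\subsection{The critical locus}

\begin{prop}\label{local_form}
For generic $W_r,$ the singular locus of $f^{-1}(0)$ is a curve $C\cong\PP^1.$ In suitable analytic coordinates centered at a point of $C,$ the function $f$ is
$$\xi_1\xi_2+\xi_3\xi_4+tv^2\quad\text{at two points of }C,\qquad \xi_1\xi_2+\xi_3\xi_4+v^2\quad\text{at all the others.}$$
\end{prop}

\begin{proof}
The quiver $R$ has nine cycles without repeated vertices:
\begin{gather*}
ca_1v_1,\quad ca_2v_2,\quad w_1x_1v_1,\quad w_2x_2v_2,\quad \Delta=d_1x_2d_2x_1,\\
ca_2d_2x_1v_1,\quad ca_1d_1x_2v_2,\quad w_2x_2d_2x_1v_1,\quad w_1x_1d_1x_2v_2.
\end{gather*}
The trace of any other closed path is a product of at least two of these. For generic $W_r$ the first five have non-zero coefficients, which we make equal to $1$ by rescaling $a_1,a_2,w_1,w_2,d_1.$ Let $\rho_1,\dots,\rho_4$ be the coefficients of the last four. Take
$$a_1+\rho_1a_2d_2x_1,\quad a_2+\rho_2a_1d_1x_2,\quad w_1+\rho_3w_2x_2d_2,\quad w_2+\rho_4w_1x_1d_1$$
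as the new $a_1,a_2,w_1,w_2.$ This equivariant substitution is invertible where $(1-\rho_1\rho_2\Delta)(1-\rho_3\rho_4\Delta)\ne0,$ hence near the nilpotent locus. Both it and its inverse replace arrows by combinations of parallel paths. So it preserves subrepresentations, stability and nilpotency. In the new variables,
$$f=f_0+h,\qquad f_0=c(a_1v_1+a_2v_2)+w_1x_1v_1+w_2x_2v_2+d_1d_2x_1x_2,$$
where $h$ lies in the square of the ideal generated by closed paths. Thus the singular points of $f^{-1}(0)$ are the stable nilpotent critical points of $f_0.$

Suppose that $v_1\ne0$ at such a point. The derivatives in $a_1$ and $w_1$ give $c=x_1=0.$ Since $i_1$ is reached from $s,$ we get $a_1\ne0.$ The derivative in $c$ gives $v_2\ne0,$ and that in $w_2$ gives $x_2=0.$ The derivatives in $x_1,x_2$ now give $w_1=w_2=0,$ contradicting Lemma \ref{stability}. Hence $v_1=0,$ and by symmetry $v_2=0.$

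The vertex $k$ is therefore not reached from $s,$ which forces $d_1d_2\ne0.$ The derivatives in $x_1,x_2$ give $x_1=x_2=0,$ which forces $a_1a_2\ne0.$ The derivative in $v_1$ gives $c=0.$ Conversely, all stable points with
$$c=v_1=v_2=x_1=x_2=0$$
are nilpotent and critical. They form a projective line $C$ with coordinates $(w_1:w_2).$ Let $J$ be its ideal. Every closed path lies in $J^2,$ so $h\in J^4.$

Take the chart $a_1=a_2=d_1=d_2=w_1=1,$ and put $t=w_2.$ Then
$$f_0=(x_1+tv_2)(x_2+v_1)+(c-tv_1)(v_1+v_2)+tv_1^2.$$
Use the four brackets $\xi_1,\dots,\xi_4,$ together with $v=v_1$ and $t,$ as coordinates, so that $J=(\xi_1,\dots,\xi_4,v).$ Near $C,$ the equations $\partial f/\partial\xi_i=0$ determine the $\xi_i$ as functions of $(t,v)$ divisible by $v^2.$ By the Morse lemma with parameters, $f$ is locally equivalent to
$$\xi_1\xi_2+\xi_3\xi_4+(t+v\psi(t,v))\,v^2$$
for some holomorphic $\psi.$ This gives the first normal form at $t=0,$ and the second at $t\ne0.$ The chart $w_2=1$ is symmetric.
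\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}, 1)]
At the two special points the critical scheme is given by $v^2=tv=0$ in the $(t,v)$-plane, so it has an embedded point. Elsewhere it is a smooth curve, and its Behrend function is $-1.$

The Behrend function of a critical scheme in a smooth surface is $1$ minus the Euler characteristic of the Milnor fiber \cite[Section 1.2]{Be}. The Milnor fiber of $tv^2$ at the origin is homotopy equivalent to $\{tv^2=1\}\cong\C^*.$ So the value at the special points is $1.$
\end{proof}

\section{An obstruction to strong exceptional collections}\label{s:exc}

By Proposition \ref{local_form}, the following statement proves Theorem \ref{counter}, 2).

\begin{prop}
Let $X$ be a smooth quasi-projective variety of even dimension, and $f$ a regular function on $X.$ Suppose that the singular locus of $f^{-1}(0)$ is set-theoretically a smooth connected projective curve $C.$ Suppose also that at a general point of $C$ the Hessian of $f$ is non-degenerate on the normal space. Then the Euler form of $D_{sg}(f^{-1}(0))^\kappa$ is symmetric, and this category has no full strong exceptional collection.
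\end{prop}

\begin{proof}
We identify the category of singularities with that of matrix factorizations \cite{Or}. For matrix factorizations $E$ and $F,$ the spaces $\Hom^i(E,F)$ are the hypercohomology of the $2$-periodic complex of vector bundles $\cH om(E,F)$ \cite{LP}. Its cohomology sheaves $\cH^i(E,F),$ $i\in\Z/2,$ are coherent and supported on $C.$ The dual complex is $\cH om(F,E),$ and $\cO_X$ has finite injective dimension. So there are convergent spectral sequences
$$H^p(X,\cH^i(E,F))\Rightarrow\Hom^{p+i}(E,F),\qquad
\mathcal{E}xt^p(\cH^i(E,F),\cO_X)\Rightarrow\cH^{p+i}(F,E).$$
The sheaves and the spectral sequences are functorial, hence extend to the Karoubian completion. The first sequence gives
$$\chi(E,F):=\dim\Hom^0(E,F)-\dim\Hom^1(E,F)=\chi(\cH^0(E,F))-\chi(\cH^1(E,F)).$$

For a coherent sheaf $\cG$ supported on $C,$ let $\ell(\cG)$ be its length at the generic point of $C.$ Since $\dim X$ is even, Serre duality and the Riemann--Roch theorem give
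$$\sum_p(-1)^p\chi(\mathcal{E}xt^p(\cG,\cO_X))=\chi(\cG\otimes\omega_X)=\chi(\cG)+\ell(\cG)\deg(\omega_X|_C).$$
So the second spectral sequence yields
$$\chi(F,E)-\chi(E,F)=\big(\ell(\cH^0(E,F))-\ell(\cH^1(E,F))\big)\deg(\omega_X|_C).$$

To compare the two lengths, complete the local ring at the generic point of $C,$ and extend its coefficient field to an algebraic closure. This does not change lengths. The function $f$ becomes a sum of squares of $\dim X-1$ coordinates, and this number is odd. By Kn\"orrer periodicity \cite{Kn}, its matrix factorizations form the same category as those of $z^2.$ That category is Karoubi complete, and each of its objects is isomorphic to its own shift. Hence the two lengths agree, and $\chi$ is symmetric.

Suppose now that $(E_1,\dots,E_N)$ is a full strong exceptional collection. For $i<j$ we get
$$\dim\Hom^0(E_i,E_j)=\chi(E_i,E_j)=\chi(E_j,E_i)=0.$$
Thus the collection is completely orthogonal, and every object is a finite direct sum of objects $E_i$ and $E_i[1].$ In particular, any family of pairwise orthogonal non-zero objects is finite. But the structure sheaves of the closed points of $C$ are non-zero in $D_{sg}(f^{-1}(0)),$ because these points are singular, and they are pairwise orthogonal, because their supports are disjoint. This is a contradiction.
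\end{proof}

\end{document}
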